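# The eigenvalue series of regular polygons is single-valued and divergent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berghaus, Georgiev, Monien and Radchenko conjectured that the $1/N$-expansion of the first Dirichlet eigenvalue of the regular $N$-gon of area $\pi$ involves only single-valued multiple zeta values. We prove this conjecture. We extend it to every Dirichlet and Neumann eigenvalue and, with alternating values, to regular star polygons. We also prove that the series for the first Dirichlet eigenvalue diverges for every $N$, contrary to a numerical prediction of Jones, and that it is Borel summable to the eigenvalue for large $N$.

## 1. Introduction

### Previous results

Let $P_N$ be the regular $N$-gon of area $\pi$, and let $\lambda=j_{0,1}^2$ be the first Dirichlet eigenvalue of the unit disc. Grinfeld and Strang [GS] and Boady [Bo] found
$$
\frac{\lambda_1(P_N)}{\lambda}=1+\frac{4\zeta(3)}{N^3}+\frac{(12-2\lambda)\zeta(5)}{N^5}+\frac{(8+4\lambda)\zeta(3)^2}{N^6}+\cdots .
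$$
Berghaus, Georgiev, Monien and Radchenko [BGMR] proved that there is a complete asymptotic expansion $\sum C_n(\lambda)N^{-n}$, valid for every radial Dirichlet eigenvalue $\lambda=j_{0,k}^2$. The $C_n$ are polynomials whose coefficients are rational combinations of multiple zeta values of weight $n$. Let $\mathfrak Z_n^{\rm sv}$ be Brown's subspace of single-valued multiple zeta values of weight $n$ [Br2].

**Conjecture** [BGMR, Conjecture 1]. $C_n\in\mathfrak Z_n^{\rm sv}[\lambda]$ for all $n$.

The best previous results known to me are these.

* The conjecture is proved in [BGMR] for $n\le14$, and for the coefficients of $\lambda^0$ and $\lambda^1$ for all $n$.
* Berghaus, Jones, Monien and Radchenko [BJMR] confirmed it numerically for $n=15,16$. On numerical grounds they conjectured similar expansions for the first positive radial Neumann eigenvalue and for star polygons.
* Dahne, Gómez-Serrano and Pech-Alberich [DGP] made the expansion of $\lambda_1(P_N)$ effective through order $N^{-5}$. Luo and Xie [LX, Theorem 2.8] expanded the first positive Neumann eigenvalue, which is not radial, through order $N^{-5}$.
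* Jones [J] predicted from numerical data that the series for $\lambda_1(P_N)$ converges for $N\ge10$.

### New results

For integers $q\ge1$ and $N>2q$, let $P_{N,q}$ be the dihedrally symmetric polygon of area $\pi$, centred at $0$, whose $2N$ interior angles are alternately $\pi-2\pi q/N$ and $\pi+2\pi(q-1)/N$. Thus $P_{N,1}=P_N$, and for $q\ge2$ we get the outline of the regular star $\{N/q\}$.

A *Dirichlet mode* is a pair $(\lambda,m)$ with $\lambda>0$, $m\in\mathbb Z$ and $J_m(\sqrt\lambda)=0$. A *Neumann mode* has $J_m'(\sqrt\lambda)=0$ instead. Fix $q$ and a mode. We show in §4 that for large $N$ the polygon has exactly one eigenvalue $\Lambda_{\lambda,m}(P_{N,q})$ near $\lambda$ with an eigenfunction satisfying
$$u(e^{2\pi i/N}x)=e^{2\pi i m/N}u(x).\tag{1}$$
For fixed $k$ and large $N$, the first $k$ positive eigenvalues all arise in this way.

**Theorem 1.** For each mode and each fixed $q$ there is a complete asymptotic expansion
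$$\Lambda_{\lambda,m}(P_{N,q})\sim\lambda\sum_{n\ge0}C_nN^{-n}.$$
The coefficients are given by universal expressions of the following kinds.

1. For the Dirichlet problem on $P_N$, $\;C_n\in\mathfrak Z_n^{\rm sv}[\lambda,m^2]$.
2. For the Neumann problem on $P_N$, $\;C_n\in\mathfrak Z_n^{\rm sv}[\lambda,m^2,(\lambda-m^2)^{-1}]$. At $m=0$, $\;C_n\in\mathfrak Z_n^{\rm sv}[\lambda]$.
3. For $P_{N,q}$ the same statements hold with single-valued alternating multiple zeta values (defined in §2). The $C_n$ depend polynomially on $q(q-1)$.

At $m=0$ the polynomials in part 1 agree with those of [BGMR] at the infinitely many points $j_{0,k}^2$. They are therefore the same polynomials, and **the conjecture follows**.

**Theorem 2.** Let $\lambda=j_{0,k}^2$ for any $k\ge1$. The Dirichlet series $\sum C_n(\lambda)\varepsilon^n$ for $P_N$ has radius of convergence zero. It is Borel summable, and for large $N$ its Borel sum at $\varepsilon=1/N$ is $\Lambda_{\lambda,0}(P_N)/\lambda$.

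### Method

Our method has a formal resemblance to that of Bowman and Bradley [BB]. They sum a periodic family of iterated integrals into a generating series that solves a differential equation, the basic case being $(D_fD_g+t)u=0$ for two derivations. They build the solutions they need from products of solutions of lower-order equations. They then read off zeta values at a singular point, where the logarithms cancel.

Here the two derivations are multiples of $z\partial_z$ and $\bar z\partial_{\bar z}$, and the equation is the Helmholtz equation in Schwarz–Christoffel coordinates. The products are those of a holomorphic and an antiholomorphic iterated integral.

The key observation is that this equation is invariant under $z\mapsto1/\bar z$. The boundary condition thus becomes a parity condition on a single-valued function on a punctured sphere. There we can use Brown's single-valued polylogarithms [Br1] and Schnetz's idea [S] of inverting a Laplacian by single-valued integration. Theorem 2 uses a second series of such products, Vekua's representation [V], which also appears in [BGMR].

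## 2. Single-valued polylogarithms

This section is essentially known [Br1, Br2, S, VZ]. We give proofs because the ring of constants matters.

Take $S=\{1\}$ for regular polygons and $S=\{1,-1\}$ for stars. Put $\Sigma=S\cup\{0\}$ and
$$\theta=z\partial_z,\qquad\bar\theta=\bar z\partial_{\bar z},\qquad L=\log|z|^2.$$
Let $\mathcal A$ be the algebra of complex-valued real-analytic functions on $\mathbb C\setminus\Sigma$ that near each $a\in\Sigma\cup\{\infty\}$ are finite sums
$$f=\sum_pf_p(y,\bar y)\log^p|y|^2 .$$
Here $y=z-a$, or $y=1/z$ at infinity, and the $f_p$ are convergent power series.

The *logarithmic part* of $f$ at $a$ is the polynomial $f^{[a]}(T)=\sum_pf_p(0,0)T^p$. It is characterised by $f=f^{[a]}(\log|y|^2)+o(1)$. The map $f\mapsto f^{[a]}$ is a ring homomorphism. It turns both $y\partial_y$ and $\bar y\partial_{\bar y}$ into $d/dT$. Put $\operatorname{Reg}_af=f^{[a]}(0)$.

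**Lemma 1.** For $f\in\mathcal A$ and $a\in\Sigma$ there is a unique $I_af\in\mathcal A$ with $\partial_zI_af=f/(z-a)$ and $\operatorname{Reg}_0I_af=0$.

*Proof.* An antiholomorphic element of $\mathcal A$ has at most logarithmic growth at the punctures, so it is constant. This gives uniqueness.

Near a puncture, $f\,dz/(z-a)$ is a sum of terms $g(\bar y)\log^p|y|^2\,dy/y$ and $g(y,\bar y)\log^p|y|^2\,dy$. The first kind has the primitive $g(\bar y)\log^{p+1}|y|^2/(p+1)$. The second has a primitive of the required form by integration by parts and induction on $p$. At ordinary points, integrate the Taylor series.

Cover the sphere by such neighbourhoods, with each puncture in only one of them. The local primitives differ by antiholomorphic functions. Since $H^1(\mathbb P^1,\mathcal O)=0$, they glue after antiholomorphic corrections. Finally subtract a constant. ∎

For $b\in\Sigma$, the derivative of $(I_af)^{[b]}$ is $f^{[a]}$ if $b=a$, and zero otherwise.

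For a word $\mathbf a=a_1\cdots a_n$ in $\Sigma$, put $\mathcal L_{\mathbf a}=I_{a_1}\cdots I_{a_n}1$. Define
$$
\mathcal Z_n=\operatorname{span}_{\mathbb Q}\{\operatorname{Reg}_1\mathcal L_{\mathbf a}:|\mathbf a|=n\},\qquad
\mathcal H_n=\sum_{|\mathbf a|\le n}\mathcal Z_{n-|\mathbf a|}\,\mathcal L_{\mathbf a}.
$$

For $S=\{1\}$, the $\mathcal L_{\mathbf a}$ are Brown's single-valued multiple polylogarithms, up to sign and ordering conventions, since they have the same differential equations and normalisation. So $\mathcal Z_n=\mathfrak Z_n^{\rm sv}$ by definition. In particular $\zeta(n)\in\mathcal Z_n$ for odd $n\ge3$ [Br2].

For $S=\{\pm1\}$, we call $\mathcal Z_n$ the space of single-valued alternating multiple zeta values. In this case $\mathcal L_{\mathbf a}(-z)=\mathcal L_{-\mathbf a}(z)$, so the regularised values at $-1$ also lie in $\mathcal Z_n$.

The Leibniz rule and uniqueness in Lemma 1 give the shuffle product formula for the $\mathcal L_{\mathbf a}$. Hence
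$$
\mathcal Z_k\mathcal Z_n\subset\mathcal Z_{k+n},\qquad \mathcal H_k\mathcal H_n\subset\mathcal H_{k+n},\qquad I_a\mathcal H_n\subset\mathcal H_{n+1}.
$$
If $f\in\mathcal H_n$, then $\operatorname{Reg}_af\in\mathcal Z_n$ for $a\in\Sigma$, and the coefficient of $T^j$ in $f^{[0]}$ lies in $\mathcal Z_{n-j}$.

**Lemma 2.** $\mathcal H_n$ is stable under the substitutions $z\mapsto\bar z$ and $z\mapsto1/z$.

*Proof.* Form the series $\mathcal L=\sum\mathcal L_{\mathbf a}e_{a_1}\cdots e_{a_n}$ in noncommuting letters $e_a$. It satisfies $\partial_z\mathcal L=\sum_a\frac{e_a}{z-a}\mathcal L$. It follows that $\mathcal L^{-1}\partial_{\bar z}\mathcal L$ is antiholomorphic. It also follows that $\mathcal L^{[a]}=e^{Te_a}W_a$, where $W_a=\operatorname{Reg}_a\mathcal L$.

Therefore $(\bar z-a)\mathcal L^{-1}\partial_{\bar z}\mathcal L\to W_a^{-1}e_aW_a$ as $z\to a$. Also $\mathcal L^{-1}\partial_{\bar z}\mathcal L\to0$ at infinity. Liouville's theorem, applied to each coefficient, gives
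$$\partial_{\bar z}\mathcal L=\mathcal L\sum_{a\in\Sigma}\frac{W_a^{-1}e_aW_a}{\bar z-a}.\tag{2}$$
A word of length $j$ has its coefficient in $W_a^{-1}e_aW_a$ in $\mathcal Z_{j-1}$. So $\partial_{\bar z}\mathcal H_n\subset\sum_a\mathcal H_{n-1}/(\bar z-a)$.

Now let $f\in\mathcal H_n$, and let $g$ be $f(\bar z)$ or $f(1/z)$. By induction on $n$, we have $\partial_zg=\sum_ag_a/(z-a)$ with $g_a\in\mathcal H_{n-1}$. For $f(1/z)$ this uses $d\log(1/z-a)=dz/(z-a)-dz/z$ for $a=\pm1$. Thus $g-\sum I_ag_a$ is constant. The constant lies in $\mathcal Z_n$ because $\operatorname{Reg}_1g=\operatorname{Reg}_1f$. ∎

By (2), $\mathcal L=U(z)V(\bar z)$, where $U$ and $V$ are generating series of ordinary iterated integrals. Letting $z\to1$ along $(0,1)$ and inducting on word length shows that $\mathcal Z_n$ consists of rational combinations of ordinary (respectively alternating) multiple zeta values of weight $n$. In particular $\mathcal Z_n\subset\mathbb R$.

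Put $(\iota f)(z)=f(1/\bar z)$ and
$$\mathcal R_n=\{f\in\mathcal H_n:\ \theta f,\ \bar\theta f\in\mathcal H_{n-1}\}.$$
Since $\theta\iota=-\iota\bar\theta$, Lemma 2 shows that $\iota$ preserves $\mathcal R_n$. Moreover $\iota$ commutes with $\theta\bar\theta$ and with $\theta-\bar\theta$.

Let $I=I_0$, and let $\bar I$ be $I$ conjugated by the substitution $z\mapsto\bar z$. Both map $\mathcal H_n$ to $\mathcal H_{n+1}$, and $\theta I=\bar\theta\bar I=1$.

**Lemma 3.** We have $I\bar I=\bar II$. The operator $G=I\bar I$ satisfies $\theta\bar\theta G=1$ and $G\mathcal H_n\subset\mathcal R_{n+2}$.

*Proof.* The function $g=I\bar If-\bar IIf$ is harmonic. Its logarithmic parts at $S$ are constant, so it is bounded there. Both $I$ and $\bar I$ act on logarithmic parts at $0$ as $\int_0^T$, so $g\to0$ at $0$. Thus $g$ extends to a harmonic function on $\mathbb C$ that vanishes at $0$ and grows at most like a power of $\log|z|$. Hence $g=0$. It follows that $\theta Gf=\bar If$ and $\bar\theta Gf=If$. ∎

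## 3. The formal eigenfunction

### The equation on the sphere

Put $\varepsilon=1/N$ and $z=w^N$. The Schwarz–Christoffel map $f$ from the disc $|w|<1$ onto $P_{N,q}$ satisfies
$$f(0)=0,\qquad f'(w)=c\,(1-z)^{-2q\varepsilon}(1+z)^{-2(1-q)\varepsilon},\qquad c>0 .$$
Thus $|f'|^2=c^2e^{\varepsilon h}$ and $|wf'|^2=c^2e^{\varepsilon\ell}$, where
$$h=-2q\log|1-z|^2-2(1-q)\log|1+z|^2,\qquad \ell=L+h .$$
Since $\iota L=-L$ and $\iota h=h+2L$, we obtain the key symmetry
$$\iota\ell=\ell .\tag{3}$$

Suppose $u(f(w))=(w/|w|)^mv(z)$ and $c^2\Lambda=\lambda e^\sigma$. Then $u$ satisfies (1), and the chain rule gives
$$((\Delta+\Lambda)u)\circ f=\Big(\frac w{|w|}\Big)^m\frac{\mathcal D_\sigma v}{c^2\varepsilon^2e^{\varepsilon\ell}},\tag{4}$$
where
$$\mathcal D_\sigma=(2\theta+m\varepsilon)(2\bar\theta-m\varepsilon)+\lambda\varepsilon^2e^{\sigma+\varepsilon\ell}.$$

The condition that the area be $\pi$ reads
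$$c^{-2}=A(\varepsilon):=\frac\varepsilon\pi\int_{|z|<1}e^{\varepsilon\ell}\,\frac{d^2z}{|z|^2}.\tag{5}$$
The substitution $y=-4z/(1-z)^2$ maps the disc onto a slit plane. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, the classical complex beta integral gives
$$
A=\frac{\varepsilon\,16^{-\varepsilon}}\pi\int_{\mathbb C}|y|^{2\varepsilon-2}|1-y|^{2(q-1)\varepsilon-1}d^2y
=\varepsilon\,16^{-\varepsilon}\gamma(\varepsilon)\,\gamma\big(\tfrac12-(1-q)\varepsilon\big)\,\gamma\big(\tfrac12-q\varepsilon\big).
$$
In the Taylor series of $\log A$ the linear terms cancel, leaving
$$\log A=\sum_{k\ge3\text{ odd}}\frac{2\zeta(k)}k\Big[(2^k-1)\big(q^k+(1-q)^k\big)-1\Big]\varepsilon^k.\tag{6}$$
So $A$ is holomorphic at $0$, with $A(0)=1$, and its $n$th coefficient lies in $\mathfrak Z_n^{\rm sv}[q(q-1)]$.

For $q=1$, (3) and (5) give $A=\frac\varepsilon{2\pi}\int_{\mathbb C}|z|^{2\varepsilon-2}|1-z|^{-4\varepsilon}d^2z$. This is Virasoro's closed string integral, which explains the coincidence noted in [BGMR].

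### The recursion

Let $b(s)$ solve
$$4b''=(m^2-\lambda e^s)\,b,\tag{7}$$
with $(b(0),b'(0))=(0,1)$ in the Dirichlet case and $(1,0)$ in the Neumann case. Its Taylor coefficients lie in $\mathbb Q[\lambda,m^2]$. When $(\lambda,m)$ is a mode, $b$ is a nonzero multiple of $J_m(\sqrt\lambda\,e^{s/2})$.

For the rest of this section treat $\lambda,m,q$ as indeterminates, except that $q=1$ when $S=\{1\}$. Let $R=\mathbb Q[\lambda,m,q]$, with $(\lambda-m^2)^{-1}$ adjoined in the Neumann case. The upper sign below refers to the Dirichlet case.

**Proposition 4.** There are formal series $\sigma=\sum_{n\ge1}\sigma_n\varepsilon^n$ and $v=\sum_{n\ge0}v_n\varepsilon^n$, with $\sigma_n\in\mathcal Z_n\otimes R$ and $v_n\in\mathcal R_n\otimes R$, such that
$$\mathcal D_\sigma v=0,\qquad \iota v=\mp v,\qquad v^{[0]}(T)=b(\sigma+\varepsilon T).\tag{8}$$
The $\sigma_n$ are even in $m$. For $S=\{\pm1\}$ they are invariant under $q\mapsto1-q$. At $m=0$ they are polynomial in $\lambda$.

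*Proof.* The coefficient of $\varepsilon^n$ in the first equation is
$$4\theta\bar\theta v_n=g_n:=2m(\theta-\bar\theta)v_{n-1}+m^2v_{n-2}-\lambda\,[\varepsilon^{n-2}]\big(e^{\sigma+\varepsilon\ell}v\big).$$
In the Dirichlet case start with $v_0=0$, $v_1=L$, $\sigma_1=0$. In the Neumann case start with $v_0=1$, $v_1=0$.

Let $n\ge2$, and suppose that (8) holds at all orders below $n$. At this stage we know $v_j$ for $j<n$. We know $\sigma_j$ for $j\le n-1$ in the Dirichlet case and for $j\le n-2$ in the Neumann case. So $g_n$ is known. It lies in $\mathcal H_{n-2}\otimes R$, and $\iota g_n=\mp g_n$ by (3). By Lemmas 2 and 3,
$$p=\tfrac18(1\mp\iota)Gg_n$$
lies in $\mathcal R_n\otimes R$ and satisfies $4\theta\bar\theta p=g_n$ and $\iota p=\mp p$. Write $p^{[0]}=\alpha+\beta T+\cdots$, so that $\alpha\in\mathcal Z_n\otimes R$ and $\beta\in\mathcal Z_{n-1}\otimes R$.

Put $B_n(T)=[\varepsilon^n]\,b(\sigma+\varepsilon T)$. The operator $\theta-\bar\theta$ kills logarithmic parts at $0$, and $\ell^{[0]}=T$. Hence (7) and the induction hypothesis give
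$$4B_n''=g_n^{[0]}=4(p^{[0]})'',$$
whatever the remaining $\sigma_j$ are. It remains to match
$$B_n(0)=[\varepsilon^n]\,b(\sigma)\qquad\text{and}\qquad B_n'(0)=[\varepsilon^{n-1}]\,b'(\sigma).$$

*Dirichlet case.* Since $b(s)=s+\cdots$, the equation $[\varepsilon^n]b(\sigma)=\alpha$ determines $\sigma_n\in\mathcal Z_n\otimes R$. Set $v_n=p+(B_n'(0)-\beta)L$. This is odd under $\iota$.

*Neumann case.* Since $b'(s)=\frac14(m^2-\lambda)s+\cdots$, the equation $[\varepsilon^{n-1}]b'(\sigma)=\beta$ determines $\sigma_{n-1}\in\mathcal Z_{n-1}\otimes R$. Since $b'(0)=0$, the value $B_n(0)$ does not involve $\sigma_n$. Set $v_n=p+B_n(0)-\alpha$. This is even under $\iota$.

This completes the induction.

Every step commutes with $(z,m)\mapsto(\bar z,-m)$, because $I\bar I=\bar II$. For $S=\{\pm1\}$, every step also commutes with $(z,q)\mapsto(-z,1-q)$. These substitutions in $z$ do not change logarithmic parts at $0$. The symmetries of $\sigma_n$ follow.

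Finally take $m=0$ in the Neumann case. Inductively $g_n$, and hence $\beta$, is a polynomial divisible by $\lambda$. Also $b'(s)/\lambda=-s/4+\cdots$ has coefficients in $\mathbb Q[\lambda]$. So no denominator arises. ∎

## 4. Proof of Theorem 1

Fix $q$ and a mode $(\lambda,m)$. We prove that
$$\Lambda_{\lambda,m}(P_{N,q})\sim\lambda A(\varepsilon)e^{\sigma(\varepsilon)}.\tag{9}$$
Theorem 1 then follows from (6) and Proposition 4.

**An approximate eigenfunction.** Fix $M\ge1$. Put $\omega_n=v_n-v_n^{[0]}(L)$ and $\hat\sigma=\sum_{n\le M}\sigma_n\varepsilon^n$, and set
$$V=b(\hat\sigma+\varepsilon L)+\sum_{n\le M}\varepsilon^n\omega_n-\rho(\varepsilon)|z|^2,$$
where
$$
\rho=\begin{cases}b(\hat\sigma)-\sum_{n\le M}\varepsilon^nv_n^{[0]}(0)&\text{(Dirichlet)},\\[2pt]
\varepsilon b'(\hat\sigma)-\sum_{n\le M}\varepsilon^n(v_n^{[0]})'(0)&\text{(Neumann)}.\end{cases}
$$
By (8), the entire function $\rho$ is $O(\varepsilon^{M+1})$. On the unit circle away from $S$, parity gives $v_n=0$ in the Dirichlet case and $(\theta+\bar\theta)v_n=0$ in the Neumann case. Our choice of $\rho$ makes $V$ satisfy the same boundary condition exactly.

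Define $u$ by $u\circ f=(w/|w|)^mV(w^N)$, and put $\hat\Lambda=\lambda Ae^{\hat\sigma}$.

**The error.** For fixed $z$, regard $\mathcal D_{\hat\sigma}V$ as a smooth function of a real variable $\varepsilon\in[0,\varepsilon_0]$. By (8), its Taylor coefficients vanish through order $M$. By (7),
$$
\mathcal D_{\hat\sigma}V=\lambda\varepsilon^2e^{\hat\sigma+\varepsilon L}(e^{\varepsilon h}-1)\,b(\hat\sigma+\varepsilon L)+\mathcal D_{\hat\sigma}\Big(\sum_{n\le M}\varepsilon^n\omega_n-\rho|z|^2\Big).
$$
Let $0<|z|<1$ and $d=\operatorname{dist}(z,S)$. We use three facts.

* The functions $h,\omega_n,\theta\omega_n,\bar\theta\omega_n,\theta\bar\theta\omega_n$ lie in $\mathcal A$ and have zero logarithmic part at $0$. Each is therefore $O\big(|z|(1+|L|+|\log d|)^r\big)$ for some $r$.
* The function $b$ and each of its derivatives are bounded on $(-\infty,1]$, by the Bessel series.
* For small $\varepsilon_0$ we have $e^{\varepsilon L}\le1$ and $e^{\varepsilon|h|}\le Cd^{-1/8}$.

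They give $|\partial_\varepsilon^{M+1}\mathcal D_{\hat\sigma}V|\le C|z|^{1/2}d^{-1/4}$, uniformly in $\varepsilon$ and $z$. By Taylor's theorem, $|\mathcal D_{\hat\sigma}V|\le C\varepsilon^{M+1}|z|^{1/2}d^{-1/4}$. Then (4) yields
$$
\|(\Delta+\hat\Lambda)u\|_{L^2}^2=\frac1{c^2\varepsilon^3}\int_{|z|<1}|\mathcal D_{\hat\sigma}V|^2e^{-\varepsilon\ell}\frac{d^2z}{|z|^2}=O(\varepsilon^{2M-1}).\tag{10}
$$
On $|w|\le\frac12$ we have $f'\to1$, and $u\circ f$ tends uniformly to a nonzero eigenfunction of the disc. So $\|u\|_{L^2}$ is bounded below.

**The operator domain.** In the coordinate $w$, the Bessel term of $u$ is smooth. The other terms are bounded and have square-integrable gradient, by the first fact above. Conformal invariance of the Dirichlet integral gives $u\in H^1$, with zero trace in the Dirichlet case.

Green's formula holds without boundary terms against smooth test functions in the form domain that vanish near the centre and the vertices. These are dense in the form domain, since points have zero capacity. Together with (10), this shows that $u$ lies in the domain of the self-adjoint Laplacian.

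Apply the spectral theorem on the subspace defined by (1). It gives an eigenvalue in that subspace within $O(\varepsilon^{M-1/2})$ of $\hat\Lambda$.

**Counting.** The boundary of $P_{N,q}$ is a polar graph $r=r_N(\vartheta)$ with $r_N\to1$ uniformly and $|r_N'/r_N|\le\tan(\pi q/N)$. So $(r,\vartheta)\mapsto(r\,r_N(\vartheta),\vartheta)$ maps the disc onto $P_{N,q}$ with bi-Lipschitz constants tending to $1$. By min–max, each Dirichlet or Neumann eigenvalue tends to the corresponding eigenvalue of the disc.

For large $N$, the number of eigenvalues near $\lambda$, with multiplicity, therefore equals the number of $m$ for which $(\lambda,m)$ is a mode. These finitely many $m$ are distinct modulo $N$, so their subspaces (1) are orthogonal. We have found an eigenvalue near $\lambda$ in each, so each contains exactly one.

This justifies the definition of $\Lambda_{\lambda,m}$ and shows that the eigenvalue found does not depend on $M$. Since $M$ is arbitrary, (9) follows. ∎

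## 5. The first coefficients

**Corollary 5.** Let $\eta=\zeta(5)\big(1+\frac{31}8q(q-1)\big)$. Up to $O(N^{-6})$,
$$
\frac{\Lambda_{\lambda,m}(P_{N,q})}\lambda=
\begin{cases}A-2\lambda\eta N^{-5}&\text{(Dirichlet)},\\[4pt]
1-\dfrac{m^2(A-1)+2\lambda(m^2+2\lambda)\eta N^{-5}}{\lambda-m^2}&\text{(Neumann)}.\end{cases}
$$

*Proof.* Write $h=\sum_{k\ge1}h_k(z^k+\bar z^k)$, where $h_k=\frac2k\big(q+(-1)^k(1-q)\big)$. Then $\sum h_k^2k^{-3}=4\eta$. Let $\langle\cdot\rangle$ denote the mean over a circle about $0$, viewed as a function of $L\le0$. Thus $\langle h\rangle=0$ and $\langle h^2\rangle=2\sum h_k^2e^{kL}$. The series $\omega=\sum\omega_n\varepsilon^n$ satisfies
$$\mathcal D_\sigma\omega=-\lambda\varepsilon^2e^{\sigma+\varepsilon L}(e^{\varepsilon h}-1)\,b(\sigma+\varepsilon L).\tag{11}$$
Any harmonic $\omega_n$ vanishes, as in Lemma 3.

In the Dirichlet case, (11) gives $\omega=O(\varepsilon^4)$, $\langle\omega_4\rangle=0$ and $8\langle\omega_5\rangle''=-\lambda L\langle h^2\rangle$. The boundary condition $b(\sigma)=-\langle\omega\rangle(0)$ then gives $\sigma=-2\lambda\eta\varepsilon^5+O(\varepsilon^6)$.

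In the Neumann case, (11) and the boundary condition give $\omega=O(\varepsilon^3)$ and
$$
\omega_3=\frac\lambda4\sum_kh_k(z^k+\bar z^k)\Big(\frac2{k^2}-\frac Lk\Big),\qquad
\langle\omega_4\rangle=-\frac\lambda4\sum_k\frac{h_k^2}{k^2}e^{kL}.
$$
They also give $\varepsilon b'(\sigma)=-\langle\omega\rangle'(0)$, so $\sigma=O(\varepsilon^3)$. Average (11), integrate over $L<0$, and use (5). Up to $O(\varepsilon^6)$,
$$
(m^2-\lambda)\sigma=\lambda(A-1)+\varepsilon^5\!\int_{-\infty}^0\!\Big(\frac{\lambda(m^2-\lambda)}{16}L^2\langle h^2\rangle+\lambda\langle h\omega_3\rangle+(\lambda-m^2)\langle\omega_4\rangle\Big)dL.
$$
The three integrals are $\lambda(m^2-\lambda)\eta$, $\;6\lambda^2\eta$ and $\lambda(m^2-\lambda)\eta$. Now use (9). ∎

For $q=1$ this agrees with the Dirichlet coefficients in [BGMR] and, at $m=1$, with the Neumann expansion in [LX]. It also proves the Neumann and star polygon coefficients conjectured in [BJMR] through order $N^{-5}$.

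## 6. Proof of Theorem 2

Take $q=1$, $m=0$ and Dirichlet conditions. Put $\Phi(t)=J_0(2\sqrt t)$, so that $t_0=\lambda/4$ is a simple zero of $\Phi$. Let $t$ range over a closed disc about $t_0$ containing no other zero. From now on $\varepsilon$ is complex, with $|\varepsilon|\le1/8$. Constants $C$ depend only on $\lambda$ and this disc.

### An exact eigenvalue equation

Let $W$ be the Banach algebra of series $\varphi=\sum_{k\in\mathbb Z}\varphi_kz^k$ with norm $\sum|\varphi_k|$. Let $W_+$ be the subspace supported on $k\ge1$, and let $\Pi$ be the projection onto it. Write $\varphi^*(z)=\varphi(1/z)$ and $\langle\varphi\rangle=\varphi_0$.

Expand $(1-z)^{-2\varepsilon}=\sum a_rz^r$. Then $a_0=1$, and
$$|a_r|=\Big|\frac{2\varepsilon}r\prod_{0<i<r}\Big(1+\frac{2\varepsilon}i\Big)\Big|\le C|\varepsilon|r^{-3/4}\qquad(r\ge1).\tag{12}$$
Define $F\in W$ and operators $T_j$ on $W_+$ by
$$
F=1+\sum_{r\ge1}\frac{\varepsilon a_r}{r+\varepsilon}z^r,\qquad T_jz^k=\sum_{r\ge0}\frac{\varepsilon a_r}{k+r+j\varepsilon}\,z^{k+r}.
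$$
Then $\|F-1\|\le C|\varepsilon|^2$ and $F_1=2\varepsilon^2/(1+\varepsilon)$. Hence $B=\Phi(tFF^*)$ satisfies
$$\langle B\rangle=\Phi(t)+O(\varepsilon^4),\qquad\|\Pi B\|=O(\varepsilon^2),\qquad B_1=2\varepsilon^2t\Phi'(t)+O(\varepsilon^3).\tag{13}$$

Define operators from $W_+$ to $W$ by
$$K_j=\frac{(-t)^j}{j!}(F^*)^j\,T_j\cdots T_1,\qquad K=\sum_{j\ge1}K_j .$$
Off the negative real axis, $|l+j\varepsilon|/l$ is bounded below, uniformly in $j,l\ge1$ and locally uniformly in $\varepsilon$. So $K$ is holomorphic in $(\varepsilon,t)$ there.

Let $\mu_j$ be any upper bound for $\frac{|t|^j}{j!}\|F\|^j\prod_{i\le j}\|T_i\|$. Then
$$\|K_j\|\le\mu_j,\qquad|\langle K_j\varphi\rangle|\le C|\varepsilon|^2j\mu_j\|\varphi\|.\tag{14}$$
For the second bound, note that elements of $W_+$ have mean zero, so $(F^*)^j$ may be replaced by $(F^*)^j-1$.

The operator $\varphi\mapsto\Pi(K\varphi+(K\varphi)^*)$ has norm at most $\|K\|$. Whenever $\|K\|<1$, we can therefore define $\varphi\in W_+$ and a holomorphic function $Q$ by
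$$\varphi+\Pi\big(K\varphi+(K\varphi)^*\big)=-\Pi B,\qquad Q(\varepsilon,t)=\langle B\rangle+2\langle K\varphi\rangle.\tag{15}$$

**Lemma 6.** If $Q(1/N,t)=0$, then $4tA(1/N)$ is a Dirichlet eigenvalue of $P_N$ with an eigenfunction invariant under rotation by $2\pi/N$.

*Proof.* Put $\xi=f(w)/c=wF(z)$ and $\psi_j=w^j(T_j\cdots T_1\varphi)(z)$, with $\psi_0=\varphi$. The definition of $T_j$ gives $d\psi_j/d\xi=\psi_{j-1}$. So the series of products
$$U(w)=\sum_{j\ge0}\frac{(-t)^j}{j!}\,\bar\xi^{\,j}\psi_j$$
satisfies $(\partial_\xi\partial_{\bar\xi}+t)U=0$. It converges uniformly on the closed disc.

The function $u=\Phi(t|\xi|^2)+U(w)+U(\bar w)$ satisfies the same equation. It is invariant under the rotation, and $u(0)=1$. Its boundary value is
$$B+\varphi+\varphi^*+K\varphi+(K\varphi)^*.$$
This is $*$-invariant, and its positive and constant Fourier coefficients vanish by (15). So it is zero, and $u$ is the required eigenfunction. ∎

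### Borel summability

Let $\mathcal S=\{0<|\varepsilon|<\varepsilon_0,\ |\arg\varepsilon|<4\pi/5\}$, with $\varepsilon_0$ small. Define $Q^{(J)}$ like $Q$, but with $K$ replaced by $\sum_{j\le J}K_j$.

On $\mathcal S$ we have $|l+j\varepsilon|\ge l/2$ for all $j,l\ge1$. The same holds on the disc $|\varepsilon|<\varepsilon_0/J$ when $j\le J$. In both cases $\|T_j\|\le C|\varepsilon|$. By (13) and (14), both $Q$ on $\mathcal S$ and $Q^{(J)}$ on $\mathcal S\cup\{|\varepsilon|<\varepsilon_0/J\}$ equal $\Phi(t)+O(\varepsilon^4)$, uniformly in $J$.

By Rouché's theorem they have unique zeros $t(\varepsilon)$ and $t^{(J)}(\varepsilon)$. These are holomorphic and equal to $t_0+O(\varepsilon^4)$. Lemma 6 and the counting in §4 give, for large $N$,
$$\Lambda_{\lambda,0}(P_N)=4\,t(1/N)A(1/N).\tag{16}$$

The minimum principle gives $|Q^{(J)}(\varepsilon,t)|\ge|t-t^{(J)}(\varepsilon)|/C$. On $\mathcal S$ we have $|Q-Q^{(J)}|\le C|\varepsilon|^J$, and hence
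$$|t(\varepsilon)-t^{(J)}(\varepsilon)|\le C|\varepsilon|^J.$$
So for $n<J$ the $n$th Taylor coefficient $t_n$ of $t^{(J)}$ does not depend on $J$. By Cauchy's estimate, the $n$th Taylor coefficient of $t^{(J)}$ has modulus at most $C(J/\varepsilon_0)^n$ for every $n$. Therefore
$$\Big|t(\varepsilon)-\sum_{n<J}t_n\varepsilon^n\Big|\le C\Big(\frac{2J|\varepsilon|}{\varepsilon_0}\Big)^J\qquad(\varepsilon\in\mathcal S,\ J\ge1).\tag{17}$$
Indeed, if $2J|\varepsilon|\le\varepsilon_0$, estimate the tail of the Taylor series of $t^{(J)}$. Otherwise estimate each term on the left separately.

Watson's theorem [H, §8.11] applies to a holomorphic function whose asymptotic series has remainders $O(C^JJ!\,|\varepsilon|^J)$ on a sector of opening greater than $\pi$. It says that the function is determined by that series and equals its Borel sum for small $\varepsilon>0$. By (17), it applies to $t$, and also to $4tA$ since $A$ is holomorphic at $0$. With (16), this proves the summability assertion.

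### Divergence

Suppose that $\sum C_n(\lambda)\varepsilon^n$ has positive radius of convergence. Then so does $\sum t_n\varepsilon^n$. By Watson's theorem, $t(\varepsilon)$ extends holomorphically to a full neighbourhood of $0$, with $t(\varepsilon)=t_0+O(\varepsilon^4)$.

Set $t=t(\varepsilon)$. For a large integer $n$, consider the path
$$\varepsilon=-1/\nu,\qquad \nu=n+i\tau,\qquad \tau_n\le\tau\le n,\qquad \tau_n=\frac{4t_0^n}{n!\,(n-1)!}.$$
It avoids the real axis, and its endpoint $\tau=n$ lies in $\mathcal S$. We will show that $Q$ must vanish along the whole path, and then that it is nonzero at $\tau=\tau_n$. All estimates are uniform on the path.

*Step 1: the terms $j\ne n$.* Here $T_jz^k=\sum_ra_rz^{k+r}/(j-(k+r)\nu)$. Put
$$\delta_j=\begin{cases}\min_{l\ge1}|j-ln|&\text{if }n\nmid j,\\ \tau&\text{if }n\mid j.\end{cases}$$
Then $\delta_j\le n$, and $|j-l\nu|\ge\delta_j$ for all $l\ge1$. At most two values of $l$ have $|j-ln|<n$. The others contribute $O(n^{-2})$ to $\sum_l|j-l\nu|^{-2}$, so this sum is at most $C\delta_j^{-2}$. By (12), $\sum_{r\ge1}|a_r|^2\le Cn^{-2}$. Cauchy–Schwarz gives $\|T_j\|\le(1+C/n)/\delta_j$. So we may take
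$$\mu_j=\prod_{i=1}^j\frac{t_0(1+C/n)}{i\,\delta_i}.$$

If $n\nmid j$, then $j\delta_j\ge n-1$, so $\mu_j\le(C/n)\mu_{j-1}$. Also $\mu_n\le C\tau_n/\tau\le C$. For $r\ge1$,
$$
\prod_{rn<i\le(r+1)n}\delta_i=\tau\,\lfloor\tfrac n2\rfloor!\,\lfloor\tfrac{n-1}2\rfloor!\ge\frac{\tau\,(n-1)!}{2^{n-1}},\qquad
\prod_{rn<i\le(r+1)n}i\ge n!\binom{2n}n .
$$
Thus $\mu_{(r+1)n}/\mu_{rn}\le\mu_n2^{n-1}/\binom{2n}n\le Cn2^{-n}$. These bounds give
$$\sum_{j\ge1,\ j\ne n}\mu_j=O(1/n),\qquad\sum_{j\ge1,\ j\ne n}j\mu_j=O(1).\tag{18}$$

*Step 2: the term $j=n$.* Let $E\varphi=\varphi_1z$. Then $ET_j=(j-\nu)^{-1}E$. Since $|n-l\nu|\ge(l-1)n$ for $l\ge2$, we also have $\|T_n-(n-\nu)^{-1}E\|\le C/n$. Hence
$$K_n=y\,(F^*)^nE+O\big((C/n)^n\big),\qquad y=\frac{(-t)^n}{n!\prod_{j=1}^n(j-\nu)}.\tag{19}$$
On the path $|y|\le\frac14+o(1)$, and at $\tau=\tau_n$ we have $|y|\to\frac14$.

Since $\|F^n-1\|=O(1/n)$, (18) and (19) give $K=yE+O(1/n)$. In particular $\|K\|\le\frac12$. So $Q(\varepsilon,t(\varepsilon))$ is holomorphic near the whole path. It vanishes near the endpoint in $\mathcal S$, and therefore along the whole path.

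*Step 3: evaluation at $\tau=\tau_n$.* By (13) and (15), $\|\varphi\|=O(n^{-2})$ and
$$(1+y)\varphi_1=-2\varepsilon^2t_0\Phi'(t_0)+O(n^{-3}).$$
We have $\langle(F^*)^nz\rangle=nF_1=2n\varepsilon^2+O(n^{-2})$. So (14), (18) and (19) give
$$\langle K\varphi\rangle=2n\varepsilon^2y\,\varphi_1+O(n^{-4}).$$
Finally $\langle B\rangle=O(n^{-4})$ by (13), since $t=t_0+O(n^{-4})$. Thus
$$Q=-8n\varepsilon^4\,t_0\Phi'(t_0)\,\frac y{1+y}+O(n^{-4}).$$
The first term has modulus at least a positive constant times $n^{-3}$. Hence $Q\ne0$ for large $n$, contradicting Step 2. The radius of convergence is therefore zero. ∎
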